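# Noninvasive stabilization of Benjamin-Feir unstable oscillations by spatially weighted time-delay autosynchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Benjamin-Feir unstable complex Ginzburg-Landau equation, global time-delay autosynchronization is known to maintain uniform oscillations only with a nonvanishing force. We prove that this restriction disappears when the global signals are measured and applied with suitable fixed spatial weights. Let $m$ be the largest number of unstable modes with a common growth rate. At least $m/2$ complex signals are necessary for noninvasive stabilization, and $m$ are sufficient unless a nonuniform mode is exactly marginal. This holds for all Benjamin-Feir unstable parameters, system sizes and oscillation periods. On an interval with no-flux boundaries, a single signal therefore suffices for all lengths outside a discrete set, however many modes are unstable. With periodic boundaries, the bound $m/2$ is attained at high oscillation frequencies.

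*Keywords:* Reaction-diffusion systems; Benjamin-Feir instability; Delayed feedback

## 1. Introduction

Diffusion can destroy the synchrony of an oscillatory medium. Near a supercritical Hopf bifurcation this effect is described by the complex Ginzburg-Landau equation (CGLE), whose uniform oscillations give way to turbulence beyond the Benjamin-Feir line [1,2].

An unstable periodic state can often be recovered by the method of Pyragas [3], called *time-delay autosynchronization* (TDAS). Its force is proportional to the change of a signal over one period, and it is noninvasive because it vanishes on the target state. Global TDAS suppressed chemical turbulence in catalytic CO oxidation, but the force could not be brought to zero [4]. Beta and Mikhailov [5] explained this by showing that a uniform force, generated from the spatial average, cannot stabilize uniform oscillations of the CGLE noninvasively.

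Local TDAS [6,7] and mixtures of local and global TDAS [8,9] have also been studied. They act on each spatial mode separately and so fall under the odd-number limitation [10,11]. Positive results for the CGLE concern travelling waves [6], or use additional terms with spatial shifts [12,13]. The stabilization of spiral waves proved in [13] requires a short delay and nearly real coefficients.

More is known for ordinary differential equations. The odd-number limitation can be evaded through the neutral phase mode [14–16]. Steady states with an even number of positive eigenvalues can generically be stabilized if the delay is short [17]. Sieber [18] proved generic stabilizability of periodic orbits, using extended TDAS with a long memory and impulsive, time-periodic gains. To our knowledge, it has remained open whether plain TDAS, with constant gains and one delay equal to the period, can remove the Benjamin-Feir instability of a large medium.

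We show that it can, and that the number of signals need not grow with the number of unstable modes. The only change to the scheme of [5] is that signals are measured and applied with spatial weights. Weighted feedback was used earlier to enlarge control domains in a semiconductor model [19].

Section 2 defines the scheme. In Section 3 we derive necessary conditions and a stability criterion. Stabilizing weights for an arbitrary period are constructed in Section 4. Section 5 halves the number of signals for periodic boundaries, and Section 6 discusses the results.

## 2. Formulation of the problem

We consider

$$\dot\eta=(1-i\omega)\eta-(1+i\beta)|\eta|^2\eta+(1+i\varepsilon)\nabla^2\eta+F(x,t)\tag{1}$$

with $1+\varepsilon\beta<0$ and $\Omega_0=\omega+\beta\neq0$. The medium $\mathcal D$ is an interval or rectangle with no-flux or periodic boundaries, or a smooth bounded connected planar domain with no-flux boundaries. Let $\varphi_n$ be real orthonormal eigenfunctions of $-\nabla^2$, with eigenvalues $0=q_0<q_1\le\dots$. By Weyl's law, the number of eigenvalues below $q$ is asymptotically proportional to $\sqrt q$ in one dimension and to $q$ in two.

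The feedback is generated from $r$ global signals,

$$F(x,t)=\sum_{l=1}^r b_l(x)\,[s_l(t-\tau)-s_l(t)],\qquad s_l(t)=\int_{\mathcal D}c_l(x)\,\eta(x,t)\,dx,\tag{2}$$

with time-independent complex weights $b_l$ and $c_l$. The scheme of [5] is the case $r=1$ with constant $b_1$ and $c_1$. The delay $\tau$ is the period $T_0=2\pi/|\Omega_0|$, or any positive integer multiple of it. Hence $F$ vanishes on the uniform oscillations $\eta=e^{-i\Omega_0t+i\vartheta}$, whatever the weights.

We call these oscillations *stabilized* if the linearized problem has no characteristic root in the closed half-plane $\mathbb H=\{\operatorname{Re}\lambda\ge0\}$, apart from a simple root at zero due to phase shifts. The problem is to find the smallest $r$ for which this can be achieved.

## 3. Linear stability analysis

We put $\eta=e^{-i\Omega_0t}(1+\sum_nw_n\varphi_n)$, $\gamma=1+i\beta$ and $a(q)=\gamma+(1+i\varepsilon)q$. To first order,

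$$\dot w_n=-a(q_n)w_n-\gamma\bar w_n+\sum_{l,n'}b_{ln}c_{ln'}\,[w_{n'}(t-\tau)-w_{n'}(t)],\tag{3}$$

where $b_{ln}=\int b_l\varphi_n$, $c_{ln}=\int c_l\varphi_n$, and a bar denotes complex conjugation.

We identify $\mathbb C$ with $\mathbb R^2$. Multiplication by $i$ becomes a rotation matrix $J$, complex factors become real $2\times2$ matrices, and conjugation becomes $S=\operatorname{diag}(1,-1)$. A free mode has the matrix $A(q)=-(1+q)-(\beta+\varepsilon q)J-\gamma S$, with characteristic polynomial

$$p(\lambda,q)=(\lambda+a)(\lambda+\bar a)-|\gamma|^2=\lambda^2+2(1+q)\lambda+(1+\varepsilon^2)\,q\,(q-q_c),\tag{4}$$

where $q_c=-2(1+\varepsilon\beta)/(1+\varepsilon^2)$. Its resolvent is

$$R(\lambda,q)=(\lambda-A)^{-1}=R_1-\frac{\gamma S}{p},\qquad R_1=\frac{\lambda+1+q-(\beta+\varepsilon q)J}{p}.\tag{5}$$

The uniform mode has the roots $\lambda_0=0$ and $\lambda_0'=-2$. Modes with $q_n>q_c$ are damped. Each mode with $0<q_n<q_c$ has a growth rate $\lambda_n>0$ and a second root $\lambda_n'=-\lambda_n-2-2q_n$. We assume that there are $N\ge1$ such unstable modes, and denote by $m$ the largest number of them with the same growth rate.

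To find $m$, note that $p$ is quadratic in $q$. Two different eigenvalues $q,q'$ share a growth rate $\lambda$ only if

$$(1+\varepsilon^2)(q+q')=-2(\lambda+1+\varepsilon\beta),\qquad(1+\varepsilon^2)qq'=\lambda^2+2\lambda .$$

If the medium is scaled by a factor $L$, the eigenvalues scale as $L^{-2}$. Elimination of $\lambda$ gives an equation of degree at most two for $L^{-2}$, with a nonzero constant term. Only finitely many modes are unstable while $L$ is bounded. Thus the *exceptional* sizes, at which such a coincidence occurs or some $q_n$ equals $q_c$, form a discrete set.

At all other sizes, $m$ is the largest multiplicity of an eigenvalue in $(0,q_c)$. This gives $m=1$ for a no-flux interval and $m=2$ for a ring. In these two geometries no rational length is exceptional when $\beta$ and $\varepsilon$ are rational, because $\pi^2$ is transcendental.

Equation (3) implies three obstructions.

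1. If some $q_n$ equals $q_c$, there is a second stationary solution, on which the feedback vanishes. This is an instance of the invariance principle of [11].
2. If $2r<m$, some $m$-dimensional real eigenspace contains a growing perturbation that produces no signal. This is the usual observability condition [20].
3. If all $c_l$ are constant, the growing modes are not measured. If all $b_l$ are constant, they are not forced. The impossibility result of [5] is a special case.

Thus, *stabilization requires $q_n\ne q_c$ for all $n$, at least $m/2$ signals, and nonuniform weights in both the measurement and the force.* From now on we assume $q_n\neq q_c$.

Local TDAS with a complex gain $\mu$, with or without a uniform global term, also fails. An unstable mode then has the characteristic function $(\lambda+a+\mu h)(\lambda+\bar a+\bar\mu h)-|\gamma|^2$, where

$$h(\lambda)=1-e^{-\lambda\tau}.$$

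For real $\lambda$ this function is real, negative at zero and positive at infinity, so a positive root remains.

We now let the weights be finite combinations of eigenfunctions. Equation (3) then splits into free damped modes and a finite block, in which we include all modes with $q_n<q_c$. In matrix notation, the characteristic function of the block is

$$\det(\lambda-\mathbf A+h\mathbf B\mathbf C)=\det(I+hG)\prod_np(\lambda,q_n).$$

Here $G=\mathbf C(\lambda-\mathbf A)^{-1}\mathbf B$ is the $2r\times2r$ matrix with blocks

$$G_{ll'}(\lambda)=\sum_nc_{ln}\,R(\lambda,q_n)\,b_{l'n}.\tag{6}$$

Let $P(\lambda)=\prod_{n=1}^N(\lambda-\lambda_n)$. The product of the $p(\lambda,q_n)$ equals $\lambda P(\lambda)$ times a polynomial without zeros in $\mathbb H$, and $hG$ is regular at zero. The oscillations are therefore stabilized if

$$P(\lambda)\det[I+h(\lambda)G(\lambda)]\neq0\quad\text{on }\mathbb H.\tag{7}$$

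The singularities of this expression at the $\lambda_n$ are removable. More generally, $P\det[I+h(G+W)]$ is a polynomial in the entries of $W$ whose coefficients are analytic on $\mathbb H$. This follows from

$$\det\begin{pmatrix}\lambda-\mathbf A&h\mathbf B\\-\mathbf C&I+hW\end{pmatrix}=\det[I+h(G+W)]\prod_np(\lambda,q_n).\tag{8}$$

Condition (7) also gives nonlinear stability. In the rotating frame, Eq. (1) is an autonomous delay equation in the algebra of $H^2$ functions obeying the boundary conditions. Its diffusion semigroup is compact and its other terms are smooth. For such equations, the evolution map over a time $t>\tau$ is smooth near an equilibrium. Its derivative is compact, and its nonzero eigenvalues are the numbers $e^{\lambda t}$, with $\lambda$ running over the characteristic roots counted with multiplicity [21].

Every history near the equilibrium can be written as $e^{i\vartheta}(1+y)$, with $y$ in the spectral complement of the phase direction. By phase symmetry, the evolution induces a map of $y$ alone, whose derivative has spectral radius below one. Each step changes $\vartheta$ by $O(\|y\|)$. Hence all nearby solutions converge exponentially to a uniform oscillation, and $F$ decays exponentially.

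## 4. Construction of the feedback

We first solve a scalar analogue of (7). We then turn the solution into a matrix and realize this matrix in the form (6).

The function $h$ vanishes at the points $i\nu_j$, where $\nu_j=2\pi j/\tau$, and $\operatorname{Re}h\ge0$ on $\mathbb H$. Consider a rational function $g$ with the following properties:

* (a) $g$ has no zeros in $\mathbb H$, and $0<g(\infty)<\infty$;
* (b) $g$ has no poles on the imaginary axis, except possibly a simple pole at zero;
* (c) $\operatorname{Re}g(i\nu_j)>0$ whenever $i\nu_j$ is not a pole.

For $\mu>0$, write $1+\mu hg=\mu g\,[h+1/(\mu g)]$. The function $1/g$ is bounded and uniformly continuous on $\mathbb H$, and its real part has a positive lower bound at the points in (c). The bracket therefore has positive real part on half-discs of a common radius, less than $\pi/\tau$, around these points.

Outside the half-discs around all the $i\nu_j$, $|h|$ is bounded below, so the bracket is nonzero for large $\mu$. If zero is a pole, the same argument applies on its half-disc after division by $\lambda$, since $|h/\lambda|$ is bounded below and $1/(\lambda g)$ is bounded there. Thus:

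**(A)** *Under conditions (a)–(c) and for large $\mu$, the function $1+\mu hg$ has no zeros in $\mathbb H$. Its poles in $\mathbb H$ are those of $g$ with $\operatorname{Re}\lambda>0$, with the same orders.*

To find such a $g$ with poles at the growth rates, we put

$$\Theta(\lambda)=\prod_{n=1}^N\frac{\lambda+\lambda_n}{\lambda-\lambda_n},\qquad E(\lambda)=P\,(1+\Theta)=\prod_{n=1}^N(\lambda-\lambda_n)+\prod_{n=1}^N(\lambda+\lambda_n).$$

Since $|\Theta|=1$ exactly on the imaginary axis, all zeros of $E$ lie there, as in the classical Hermite-Biehler theorem. For small positive $\delta_1,\delta_2,\delta_3$, the real rational function

$$g(\lambda)=\Big(1+\frac{\delta_2}{\lambda}\Big)\frac{E\big((1-\delta_1)(\lambda+\delta_3)\big)}{P(\lambda)}\tag{9}$$

therefore satisfies (a) and (b).

As the three parameters tend to zero, $g(i\nu)\to1+\Theta(i\nu)$ uniformly for $|\nu|\ge\nu_1$. This limit tends to 2 at infinity, and its real part is positive except at zeros of $E$. So (c) can fail only at the finitely many $\nu=\nu_j\ne0$ with $E(i\nu)=0$.

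At such a point, $P(i\nu)+(-1)^N\overline{P(i\nu)}=0$, so that $P(i\nu)\in i^{N+1}\mathbb R$. On the other hand, $E$ takes values in $i^N\mathbb R$ on the whole axis. Moreover,

$$\frac{E'(i\nu)}{P(i\nu)}=\Theta'(i\nu)=-\sum_n\frac{2\lambda_n}{\nu^2+\lambda_n^2}<0 .$$

For small $\delta_1$ it follows that $E((1-\delta_1)i\nu)/P(i\nu)=i\nu\xi$ with real $\xi>0$. Hence $\operatorname{Re}g(i\nu)=\delta_2\xi>0$ when $\delta_3=0$. Choosing $\delta_3$ last and small enough, we obtain (c). We fix $g$, and a value of $\mu$ as in (A).

If $m>1$, then $g$ has multiple poles, whereas the unstable poles of (6) are simple. We factor $P=P_1\cdots P_m$, where $P_l$ has a simple root at each growth rate shared by at least $l$ modes. Repeated polynomial division gives

$$\mu g=g_\infty+\frac{\rho}{\lambda}+\sum_{l=1}^m\frac{Q_l}{P_1\cdots P_l},\qquad\deg Q_l<\deg P_l,\quad g_\infty>0 .$$

For $d>0$, let $M(\lambda)$ be the $m\times m$ matrix whose only nonzero entries are

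$$M_{11}=g_\infty+\frac\rho\lambda+\frac{Q_1}{P_1},\qquad M_{1l}=\frac{Q_l}{P_l},\quad M_{ll}=d,\quad M_{l,l-1}=-\frac d{P_{l-1}}\quad(l\ge2).\tag{10}$$

Elimination of the rows $l\ge2$ yields

$$\frac{\det(I+hM)}{(1+hd)^{m-1}}=1+h\Big[g_\infty+\frac\rho\lambda+\sum_{l=1}^m\frac{\kappa^{l-1}Q_l}{P_1\cdots P_l}\Big],\qquad\kappa=\frac{hd}{1+hd}.\tag{11}$$

On $\mathbb H$ we have $|\kappa|\le1$ and $|h(1-\kappa^{l-1})|\le(l-1)/d$. The functions $Q_l/(P_1\cdots P_l\,\Theta)$ are bounded there. After division by $\Theta$, the right side of (11) thus converges uniformly to $(1+\mu hg)/\Theta$ as $d\to\infty$.

By (A), this limit is continuous and has no zeros. At infinity it equals $1+hg_\infty+o(1)$, so it is bounded away from zero. We can therefore fix $d$ such that

$$P\det(I+hM)\ne0\quad\text{on }\mathbb H.\tag{12}$$

All poles of $M$ are simple, and a growth rate shared by $j$ modes is a pole of the first $j$ columns at most. Assigning one mode to each of these columns, and the uniform mode to the pole at zero, we get

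$$M(\lambda)=M(\infty)+\sum_{n=0}^N\frac{\hat c_n\hat b_n^{\mathsf T}}{\lambda-\lambda_n},\qquad\hat b_n,\hat c_n\in\mathbb R^m.$$

Let $e^{i\vartheta_n}\in\mathbb C=\mathbb R^2$ be an eigenvector of $A(q_n)$ for $\lambda_n$. We take $r=m$ and set

$$b_{ln}=e^{i\vartheta_n}(\hat b_n)_l,\qquad c_{ln}=e^{-i\vartheta_n}(\hat c_n)_l\qquad(0\le n\le N).\tag{13}$$

The rotated resolvent $e^{-\vartheta_nJ}Re^{\vartheta_nJ}$ is upper triangular, with diagonal entries $1/(\lambda-\lambda_n)$ and $1/(\lambda-\lambda_n')$. If the real parts of all signals are listed first, these modes contribute to (6) the matrix

$$G_0=\begin{pmatrix}M-M(\infty)&*\\0&V\end{pmatrix},\qquad V=\sum_{n=0}^N\frac{\hat c_n\hat b_n^{\mathsf T}}{\lambda-\lambda_n'}.$$

Choose $d'>\sup_{\mathbb H}\|V\|$ and put $D=\operatorname{diag}(M(\infty),d'I)$, which is a positive diagonal matrix. Since $\|hV\|<|1+hd'|$, the matrix $I+h(d'I+V)$ is invertible on $\mathbb H$. Together with (12), this gives

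$$P\det[I+h(G_0+D)]\ne0\quad\text{on }\mathbb H.\tag{14}$$

The matrix (6) vanishes at infinity, so it cannot contain the constant $D$. It is enough, however, to imitate $D$ below a high cutoff frequency $\sigma$. Suppose that

$$\Big\|W(\lambda)-\frac D{1+\lambda/\sigma}\Big\|<\delta\quad\text{on }\mathbb H.\tag{15}$$

The values of $h$ and of $1/(1+\lambda/\sigma)$ lie in fixed closed discs whose nonzero points have positive real parts. A product of two such points is never a negative number. By compactness, the inverse of $I+hD/(1+\lambda/\sigma)$ is bounded uniformly in $\lambda$ and $\sigma$.

Since $G_0$ vanishes at infinity, $I+h(G_0+W)$ is invertible outside a fixed half-disc when $\delta$ is small. Inside this half-disc, $W$ is close to $D$ for large $\sigma$, and (14) persists by the continuity expressed in (8). Thus:

**(B)** *There is a $\delta>0$ such that, for all large $\sigma$, condition (15) implies (7) for $G=G_0+W$.*

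It remains to build $W$ from strongly damped modes. Signal $l$ receives the modes with $q_n/\sigma\in(l,l+1)$, and these are coupled to no other signal. With $z=\lambda/\sigma$, they must approximate a diagonal $2\times2$ matrix

$$\frac{d_+I+d_-S}{1+z},\qquad d_\pm\in\mathbb R.\tag{16}$$

Fix $u\in(l,l+1)$. By Weyl's law, a window $[u\sigma,(u+\xi)\sigma]$ contains at least $\mathrm{const}\cdot\xi\sqrt\sigma$ modes for large $\sigma$. Letting $\xi$ tend to zero slowly, we find four modes with $q_n/\sigma\to u$ whose eigenvalues differ by $O(\sqrt\sigma)$. For each of them, uniformly on $\mathbb H$,

$$\sigma R\to[z+u(1+\varepsilon J)]^{-1},\qquad\frac{\sigma^2}{p}\to\psi_u(z)=\frac1{(z+u)^2+\varepsilon^2u^2}.\tag{17}$$

One mode with $b_{ln}=\sigma$ therefore yields any complex multiple of the first limit.

To obtain a multiple of $S$, we use all four modes. There are real $v_n$ with

$$\sum v_n=\sum v_nq_n=\sum v_nq_n^2=0,\qquad\sum|v_n|=\sigma^2 .$$

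The phases of $b_{ln}$ and $c_{ln}$ are independent, so we can arrange $c_{ln}b_{ln}=v_n$ and $-c_{ln}\gamma\bar b_{ln}=|\gamma v_n|$. By (5), the four modes then contribute

$$\sum v_nR_1(\lambda,q_n)+|\gamma|\,S\sum\frac{|v_n|}{p(\lambda,q_n)}.\tag{18}$$

For large $q$, the Hermitian part of $\lambda-A$ gives $\|R\|\le1/(1+q-|\gamma|)$ on $\mathbb H$. Also $\partial_qR=-R(1+\varepsilon J)R$ and $R_1=(R-JRJ)/2$. Hence $\partial_q^3R_1=O(q^{-4})$. By Taylor's formula, the first sum in (18) is $O(\sigma^2\sigma^{3/2}\sigma^{-4})\to0$. So (18) converges uniformly to $|\gamma|\psi_uS$.

Different values of $u$ use different modes, so finitely many such limits can be added. On the two eigenspaces of $J$, a combination of the first type acts as $f(z)$ and $\overline{f(\bar z)}$, where $f$ is a complex combination of the functions $1/(z+(1+i\varepsilon)u)$. To reach (16), it is thus enough to approximate $1/(1+z)$ uniformly on $\mathbb H$ by each of the families

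$$\frac1{z+(1+i\varepsilon)u}\qquad\text{and}\qquad\psi_u(z),$$

with $u$ in any given interval. The coefficients for the second family can then be made real by averaging $f(z)$ with $\overline{f(\bar z)}$.

Let $\Lambda$ be a finite complex measure on $\mathbb H$ that annihilates one of the families. Its transform

$$\Phi(\zeta)=\int\frac{d\Lambda(z)}{z+\zeta}$$

is analytic for $\operatorname{Re}\zeta>0$, and $|\Phi|\le\|\Lambda\|/\operatorname{Re}\zeta$. For the first family, $\Phi$ vanishes on a segment and hence identically.

For the second family, let $\theta=\arctan|\varepsilon|$. It lies in $(0,\pi/2)$, because the Benjamin-Feir condition excludes $\varepsilon=0$. Partial fractions show that $\Phi(\xi e^{i\theta})=\Phi(\xi e^{-i\theta})$ on an interval of $\xi$, and hence for all $\xi>0$. The function $\Phi(\zeta^{\theta/\pi})$ is then continuous across the negative axis, and so is analytic for all $\zeta\ne0$. It is bounded by $\mathrm{const}\cdot|\zeta|^{-\theta/\pi}$ with $0<\theta/\pi<1$. All its Laurent coefficients therefore vanish.

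In both cases $\Phi(1)=0$, so $\Lambda$ annihilates $1/(1+z)$. The Hahn-Banach theorem gives the required approximations. Thus (15) can be met for every $\delta$ and all large $\sigma$, and (B) completes the proof of our main result.

**Theorem 1.** *Let $1+\varepsilon\beta<0$ and $q_n\ne q_c$ for all $n$. For every $\Omega_0\ne0$ and every delay that is a multiple of $T_0$, there are weights with $r=m$ for which the feedback (2) stabilizes uniform oscillations noninvasively. The weights are finite combinations of eigenfunctions, and the oscillations are locally exponentially stable up to a phase shift.*

## 5. Periodic boundary conditions

With periodic boundaries, the nonuniform modes come in pairs of wave vectors $\pm k$, and $m$ is even. We divide the unstable pairs into $m/2$ groups, each with distinct growth rates. Each group gets its own signal and its own damped pairs, so the groups decouple. In this section $N$, $P$ and $\Theta$ refer to one group, with each pair counted once.

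Let $e_k$ be the normalized plane waves, and $w_k$ their amplitudes. Taking one vector from each pair that is used, we set $b=\sum\ell_ke_k$ and $c=\sum e_{-k}$. These weights break the reflection symmetry. The amplitudes $w_k$ and $\bar w_{-k}$ obey a complex-linear system in which only $w_k$ is measured and forced. Its characteristic function is

$$\Big[1+h\sum_k\ell_kU(\lambda,|k|^2)\Big]\prod_kp(\lambda,|k|^2),\qquad U=\frac{\lambda+\bar a}{p}.\tag{19}$$

The uniform mode is left free and supplies the simple root at zero. We seek a function $g$ that satisfies (a)–(c), has poles at all the $\lambda_n$, and is a constant plus a combination of the functions $U$.

By (4), $\lambda_n+\bar a\neq0$, so $U(\lambda,q_n)$ has a nonzero residue at $\lambda_n$. There are thus coefficients $\ell_n^0$ and $v_n$ with

$$\sum_{n=1}^N\ell^0_nU(\lambda,q_n)=\Theta-1+\sum_{n=1}^N\frac{v_n}{\lambda-\lambda_n'}.$$

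The last sum may create zeros in $\mathbb H$. To suppress it, we take an integer $K$, put $\ell_n=(1+\lambda_n)^K\ell_n^0$, and define

$$f(\lambda)=(1+\lambda)^K\Big[\Theta+\sum_{n=1}^N\Big(\frac{1+\lambda_n}{1+\lambda_n'}\Big)^{K}\frac{v_n}{\lambda-\lambda_n'}\Big].\tag{20}$$

Comparison of residues shows that $f=\sum\ell_nU(\lambda,q_n)+\Pi(\lambda)$, where $\Pi$ is a monic polynomial of degree $K$.

We have $|1+\lambda_n'|=1+\lambda_n+2q_n>1+\lambda_n$. For large $K$, the sum in (20) is therefore at most $1/2$ in modulus on $\mathbb H$. Since $|\Theta|\ge1$ there,

$$|f(\lambda)|\ge\tfrac12|1+\lambda|^K,\qquad|f(0)-(-1)^N|\le\tfrac12.\tag{21}$$

Because $0<\theta<\pi/2$, we can choose such a $K$ with $K\theta$ within $\pi/4$ of $N\pi$ modulo $2\pi$.

Next we replace $\Pi$ by a constant and $K$ damped pairs. We choose their eigenvalues so that $\tilde q_j/\sigma\to j$ for $j=1,\dots,K$, and put $\alpha_j=(1+i\varepsilon)j$. Then $\sigma U(\sigma z,\tilde q_j)\to1/(z+\alpha_j)$ uniformly for $\operatorname{Re}z\ge-1/2$. We require the function

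$$H(z)=y_0+\sum_{j=1}^Ky_j\,\sigma U(\sigma z,\tilde q_j)$$

to have $\sigma^{-K}\Pi(\sigma z)$ as its Taylor polynomial of degree $K$ at zero.

This linear system for the $y_j$ is nonsingular in the limit $\sigma\to\infty$. Indeed, the limiting $H$ has a numerator of degree at most $K$, which cannot vanish to order $K+1$ unless all $y_j$ vanish. Since $\sigma^{-K}\Pi(\sigma z)\to z^K$, we get, uniformly for $\operatorname{Re}z\ge-1/2$,

$$H(z)\to H_\infty(z)=z^K\prod_{j=1}^K\frac{\alpha_j}{z+\alpha_j}.$$

Now let $g=\sum\ell_nU(\lambda,q_n)+\sigma^KH(\lambda/\sigma)$. Cauchy's estimates give $|g-f|\le C|z||\lambda|^K$ for $|z|\le1/4$, with $C$ independent of $\sigma$. By (21), $g$ has no zeros in $\mathbb H$ with $|z|\le z_0=\min(1/4,1/(4C))$.

On the rest of $\mathbb H$, the function $\sigma^{-K}g$ converges uniformly to $H_\infty$, which is bounded away from zero there. For large $\sigma$, therefore, $g$ vanishes neither in $\mathbb H$ nor at infinity.

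Finally, $g(0)=f(0)$, and the argument of $g(\infty)$ tends to $\pm K\theta$. Hence

$$\Big|\arg\frac{g(0)}{g(\infty)}\Big|\le\frac\pi6+\frac\pi4+o(1)<\frac\pi2 .$$

We fix a large $\sigma$ and divide $g$ by $g(\infty)$. The result does not depend on $\tau$. It satisfies (a) and (b), and its real part is positive at zero and at all $i\nu$ with $|\nu|$ above some $\nu_*$. So (c) holds whenever $\tau<2\pi/\nu_*$.

By (A), $P(1+\mu hg)$ then has no zeros in $\mathbb H$ for large $\mu$. The constant term of $\mu g$ is the positive number $\mu$. The proof of (B) applies to this scalar case as well. It allows us to replace the constant by unused damped pairs at a much higher cutoff, using the first of the two approximating families in Section 4. The function (19) then has no zeros in $\mathbb H$. Together with the lower bound of Section 3, this proves the following.

**Theorem 2.** *Under the assumptions of Theorem 1 and for periodic boundaries, there is a $\tau_*>0$, depending only on $\beta$, $\varepsilon$ and $\mathcal D$, with this property: for $\tau=T_0<\tau_*$, the smallest number of signals that stabilizes uniform oscillations noninvasively is exactly $m/2$.*

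## 6. Discussion

The impossibility found in [5] is caused by the uniformity of the weights. With nonuniform weights, TDAS can stabilize uniform oscillations noninvasively throughout the Benjamin-Feir unstable regime. The only exception is an exactly marginal mode, which no choice of weights can damp. For nonexceptional sizes, the smallest number of signals is as follows.

| Medium | $m$ | Smallest number of signals |
|---|---|---|
| No-flux interval | 1 | 1, for every period |
| No-flux rectangle with irrational squared aspect ratio | 1 | 1, for every period |
| Ring | 2 | 1 for $T_0<\tau_*$, and at most 2 for every period |

The parameters used in [5] are $\varepsilon=2$, $\beta=-1.4$, $T_0=1$ and $L=128$. They give $q_c=0.72$ and 34 unstable modes for either boundary condition, and this length is not exceptional. One signal stabilizes the no-flux system, and two stabilize the ring.

Short periods are natural in Theorem 2, since the scaled frequency $\omega$ diverges at the Hopf point. If the delayed signal in (2) may be multiplied by $e^{-i\Omega_0\tau}$, as in equivariant control [13], then Eq. (3) holds for any delay. The bound $m/2$ is then attained with periodic boundaries at every frequency.

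Two ingredients of the construction have precedents. The pole of (9) at zero exploits the phase mode in the manner of [14–16]. The damped modes play the role of a stable compensator, as in the theory of strong stabilization [22]. Here the medium itself supplies this compensator, so the controller needs no dynamics beyond the delay.

The results are local and refer to Eq. (1). We have not estimated the basin of attraction, and we do not claim that the feedback captures a fully turbulent state. The weights depend on the parameters and the geometry. They may be large and contain short wavelengths, so their use in a particular chemical system would need a separate analysis. For $m>1$ outside the range of Theorem 2, the exact minimum between $m/2$ and $m$ remains open.
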